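\documentclass[12pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,enumerate}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dH}{d_{\mathrm{Haus}}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Comparing Partially Resolved Trees in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the parametric and Hausdorff distances that Bansal, Dong, and
Fern\'andez-Baca defined for phylogenies with polytomies. For trees of
arbitrary degree on $n$ taxa and every parameter $p\in[0,1]$, we estimate
the parametric triplet and quartet distances with relative error
$n^{-\Omega(1)}$ in randomized $O(n)$ time, which is optimal. We also give a
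deterministic $(1+\eps)$-approximation for the quartet case in
$O(\eps^{-2}n\log^5 n)$ time. The fastest exact algorithms we know of take
$O(n\log n)$ time for triplets and $O(n^{1.48})$ time for quartets.

We then answer two open questions about Hausdorff distance. It is not
equivalent to parametric distance: the largest ratio between the two is
$\Theta(n)$. Its decision problem is $\Sigma_2^p$-complete, and in particular
NP-hard. Nevertheless, an explicit formula gives it within a factor of five
for all pairs of trees, and a constant-factor estimate can be found in linear
time.
\end{abstract}

\section{Introduction}

Two phylogenies for the same species can be compared by counting the triplets
(for rooted trees) or quartets (for unrooted trees) on which they disagree.
When the trees have unresolved nodes, one must decide what to charge for a
triplet or quartet that only one of them resolves. Bansal, Dong, and
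Fern\'andez-Baca~\cite{BDF} proposed two answers. The \emph{parametric
distance} $d^{(p)}$ charges an amount $p\in[0,1]$. The \emph{Hausdorff
distance} $\dH$ compares the sets of full refinements of the two trees.

They computed parametric triplet distance in $O(n^2)$ time, and gave an
$O(n^2)$-time $2$-approximation for parametric quartet distance when
$p\ge1/2$. They also proved that $\dH$ and $d^{(p)}$ are within constant
factors of each other for $p>0$, provided that relatively few triplets
(quartets) are unresolved in both trees. They left open whether this proviso
is needed, and whether computing $\dH$ is NP-hard.

\paragraph{Our contributions.}
Our main result improves the ratio, the running time, and the range of $p$ in
their approximation algorithm. A randomized $O(n)$-time algorithm estimates
$d^{(p)}$, for all $p\in[0,1]$ at once, with relative error $n^{-1/400}$
(Theorems~\ref{thm:triplet} and~\ref{thm:quartet}). It applies to triplets and
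quartets, with no restriction on the degrees. A $(1+\eps)$-approximation thus
takes $O(n+\eps^{-O(1)})$ time, since enumeration suffices when $\eps$ is
polynomially small in $n$. Linear time is necessary: any multiplicative
approximation must distinguish equal trees from trees that differ in one of
$n/3$ three-leaf subtrees. Without randomness, we obtain a
$(1+\eps)$-approximation for quartets in $O(\eps^{-2}n\log^5n)$ time
(Theorem~\ref{thm:det}).

For Hausdorff distance, we show that the proviso cannot be dropped, and that
the worst ratio to $d^{(1)}$ is $\Theta(n)$ (Theorem~\ref{thm:ratio}). Adding
one explicit term restores equivalence for all pairs of trees
(Theorem~\ref{thm:formula}). This leads to a linear-time $11$-approximation
(Theorem~\ref{thm:hausalg}), whereas the exact decision problem is
$\Sigma_2^p$-complete (Theorem~\ref{thm:hard}).

\paragraph{Related work.}
The algorithms of~\cite{BDF} have since been surpassed. Brodal et
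al.~\cite{Brodal} compute parametric triplet distance in $O(n\log n)$ time,
and parametric quartet distance in $O(\delta n\log n)$ time for trees of
degree at most $\delta$. Holt et al.~\cite{Holt} need the degree bound for only
one tree. Dudek and Gawrychowski~\cite{DG} compute quartet distance in
$O(n^{1.48})$ time. They also show that this problem is equivalent, up to
logarithmic factors, to counting $4$-cycles in a graph with $n$ edges, so a
near-linear exact algorithm is unlikely. Identically resolved quartets can be
counted in $O(n\log n)$ time~\cite{Brodal}. This gives $d^{(1/2)}$ exactly, and
hence a constant-factor approximation for each fixed $p>0$. One could refine
that estimate with general sampling reductions such as~\cite{DLM}, but these
are randomized and lose logarithmic factors. We know of no earlier linear-time
approximation scheme, even for the triplet distance between binary trees. For
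permutations, the analogous result is due to Chan and
P\u{a}tra\c{s}cu~\cite{CP}.

Both distances are modeled on distances between partial rankings, where the
Hausdorff version is easy to compute and equivalent to the parametric
one~\cite{Fagin}. Our results show that trees behave differently in both
respects. The median problem of~\cite{BDF}, which we do not treat, was shown
NP-hard for binary trees by Lafond and Scornavacca~\cite{LS}.

We borrow several techniques. Hierarchical decompositions of the input trees
appear in~\cite{Brodal,DG}. Treating heavy elements separately before
subsampling is standard in subgraph counting~\cite{MVV}, and dividing by the
number of ways an object is covered comes from~\cite{KLM}. Resolving a
polytomy through random representatives resembles pivoting~\cite{ACN}. Our
hardness proof, like that of~\cite{LS}, balances a list of trees so that
unwanted terms cancel.

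\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:rel} relates the
two distances. Sections~\ref{sec:trip} and~\ref{sec:quart}, which do not depend
on Section~\ref{sec:rel}, approximate parametric triplet and quartet distance.
Section~\ref{sec:haus} treats the computation of Hausdorff distance.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Phylogenies.}
A phylogeny is a tree whose leaves are a set $S$ of $n$ taxa. Its internal
nodes have at least two children if it is rooted, and degree at least three
otherwise. It is \emph{binary} if equality always holds. The set $\F(T)$
consists of the \emph{full refinements} of $T$, that is, the binary trees from
which $T$ arises by contracting edges. For $Y\subseteq S$, we write $T[Y]$ for
the subtree spanning $Y$, and $T|Y$ for the phylogeny obtained from it by
suppressing non-branching nodes. The resolved triplet and quartet trees are
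written $ab|c$ and $ab|cd$.

A \emph{cluster} of a rooted tree is the set of taxa below a node. The
\emph{branches} of a node $v$ are the clusters of its children if $T$ is rooted,
and the sets of taxa in the components of $T-v$ otherwise. Let $T$ be unrooted
and $|Y|\ge2$. The \emph{position} of a taxon $z$ in $T|Y$ is the node or edge of
$T|Y$ containing the node of $T[Y]$ nearest to $z$. Together with $T|Y$, it
determines $T|(Y\cup\{z\})$.

\paragraph{Distance measures.}
Put $k=3$ for rooted trees and $k=4$ for unrooted trees. Given $T_1$ and $T_2$,
let $\D$ be the family of $k$-sets of taxa that both trees resolve, but
differently. Let $\R_i$ be the family resolved only in $T_i$, and $\U$ the
family resolved in neither. Then
\begin{equation}\label{eq:dp}
d^{(p)}=|\D|+p(|\R_1|+|\R_2|)=(1-p)\,|\D|+p\,|\D\cup\R_1\cup\R_2|.
\end{equation}
Throughout, $\B$ stands for either $\D$ or $\D\cup\R_1\cup\R_2$, and its members
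are called \emph{bad}. By~\eqref{eq:dp}, approximating $|\B|$ in both cases
approximates $d^{(p)}$ for every $p$. For binary trees we write $d$ for
$d^{(p)}$. Finally,
\[
\dH=\max\{h_1,h_2\},\qquad\text{where}\quad
h_1=\max_{t_1\in\F(T_1)}\ \min_{t_2\in\F(T_2)}d(t_1,t_2)
\]
and $h_2$ is defined by exchanging the trees.

\paragraph{Algorithmic tools.}
We use a word RAM that can draw random integers in constant time. We rely on
the following standard facts.
\begin{enumerate}[(i)]
\item After linear preprocessing, least common ancestor (lca) and level
ancestor queries take $O(1)$ time~\cite{BF}. Hence $T|X$ is found in $O(1)$ time
when $|X|=O(1)$. Restrictions of $T$ to sets of total size $O(n)$ are built in
$O(n)$ time, by radix sorting the sets in depth-first order and taking lcas of
consecutive taxa.
\item Whether two rooted trees have a common refinement, equivalently whether
$\D=\emptyset$, can be tested in linear time~\cite{Warnow}.
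\item For $n$ weighted points in the plane, a layered range tree~\cite{dB}
with prefix sums is built in $O(n\log n)$ time. In $O(\log n)$ time it returns
the weight of a rectangle, a point in it, or a random point in it drawn in
proportion to weight.
\item A list with positive integer weights of sum $W$ can be placed, in order,
at the leaves of a binary tree so that an item of weight $w$ has depth at most
$\log_2(W/w)+2$~\cite{GM}. This takes $O(\log W)$ time per item.
\end{enumerate}

\section{Relationships between the distances}\label{sec:rel}

For each node of $T_2$ and each set of $k$ of its branches, fix an order
$A_1,\dots,A_k$ and call $K=A_1\times\dots\times A_k$ a \emph{block}. The blocks
partition the $k$-sets that are unresolved in $T_2$. The \emph{type} of a tuple
$(x_1,\dots,x_k)$ in a binary tree is its topology with each $x_i$ renamed $i$,
so there are three types. Two tuples are \emph{locked} if they have equal types
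in every full refinement of $T_1$. Define
\[
N_1=\sum_{K}\frac{|\{(X,X')\in K^2: X,X'\text{ are not locked}\}|}{|K|},
\qquad \Psi_1=|\D|+|\R_2|+N_1 .
\]
Define $\Psi_2$ by exchanging the trees, and let $\Psi=\max\{\Psi_1,\Psi_2\}$.
This section proves two results.

\begin{theorem}\label{thm:formula}
For all $T_1$ and $T_2$,
\[
|\D|+\tfrac23|\R_2|+\tfrac15N_1\ \le\ h_1\ \le\ \Psi_1 .
\]
Hence $\Psi/5\le\dH\le\Psi$. The value $\Psi$ is computable in polynomial time.
\end{theorem}

Since $0\le N_1\le|\R_1|+|\U|$, this sharpens both bounds from which the
conditional equivalence in~\cite{BDF} is derived.

\begin{theorem}\label{thm:ratio}
For all $T_1$ and $T_2$, we have $\frac13d^{(1)}\le\dH\le2n\,d^{(1)}$. For every
$n\ge5$, there are rooted pairs and unrooted pairs with
$\dH\ge\frac{n-4}{15}\,d^{(1)}>0$.
\end{theorem}

We need two lemmas. For $t_1\in\F(T_1)$, let
$f(t_1)=\min_{t_2\in\F(T_2)}d(t_1,t_2)$. Let $g_0(t_1)$ count the $k$-sets that
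are resolved in $T_2$ and resolved differently in $t_1$. Let $g_1(t_1)$ be
defined like $N_1$, but counting the pairs whose types differ in $t_1$.

\begin{lemma}\label{lem:project}
We have $g_0+\frac12g_1\le f\le g_0+g_1$. Given $t_1$, one can draw in $O(n)$
time a random $t_2\in\F(T_2)$ with $E\,d(t_1,t_2)=g_0(t_1)+g_1(t_1)$.
\end{lemma}
\begin{proof}
Let $q_1,q_2,q_3$ be the fractions of a block $K$ having each type in $t_1$.
The block contributes $|K|(1-\sum q_i^2)$ to $g_1$. Any $t_2\in\F(T_2)$ gives
all of $K$ the same type, so it disagrees with $t_1$ on at least
$|K|(1-\max q_i)\ge\frac12|K|(1-\sum q_i^2)$ members of $K$. This proves the
lower bound.

At each node of $T_2$, pick a uniformly random representative from each branch,
independently. Resolve the node as $t_1$ resolves the representatives. Then $K$
receives type $i$ with probability $q_i$, which gives the stated expectation
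and the upper bound. The total number of representatives is $O(n)$.
\end{proof}

\begin{lemma}\label{lem:random}
Two tuples that are not locked have different types in a uniformly random
$t_1\in\F(T_1)$ with probability at least $2/5$.
\end{lemma}
\begin{proof}
We may assume that $T_1$ is unrooted; otherwise attach a new leaf to the root
and append it to both tuples. The tree $t_1$ is obtained by choosing,
independently at each node, a uniformly random binary tree on its branches.
Such a tree can be generated by inserting its leaves in any prescribed order,
each on a uniformly random edge.

Call the tuples $X$ and $X'$. The probability that their types differ is $0$
exactly when they are locked. It is $0$ or $1$ if both are resolved in $T_1$. It
is $2/3$ if just one is resolved, or if they are unresolved at different nodes.
So suppose that both are unresolved at the same node, and that together they
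meet $m$ of its branches.

If $m=4$, the type of $X'$ is a fixed permutation of the type of $X$, and the
probability is $0$, $2/3$, or $1$. If $m\ge7$, three branches of $X'$ are not
used by $X$. Permuting them shows that the type of $X'$ is uniform given that
of $X$, so the probability is $2/3$.

If $m\in\{5,6\}$, choose a branch of $X'$ that $X$ does not use. Start from the
other three branches of $X'$, and insert the chosen one last among the $m$.
Just before this insertion, the type of $X$ is known, and the edges form three
groups, one for each type of $X'$. For $m=5$ their sizes are $3,1,1$. For $m=6$
they are $5,1,1$ with probability $3/5$, and $3,3,1$ otherwise. The types
therefore agree with probability at most $\frac35$, respectively
$\frac35\cdot\frac57+\frac25\cdot\frac37=\frac35$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Every $t_1$ satisfies $g_0\le|\D|+|\R_2|$ and $g_1\le N_1$, so $h_1\le\Psi_1$ by
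Lemma~\ref{lem:project}. For uniformly random $t_1$, we have
$Eg_0=|\D|+\frac23|\R_2|$ and, by Lemma~\ref{lem:random}, $Eg_1\ge\frac25N_1$.
Thus
\begin{equation}\label{eq:Ef}
h_1\ \ge\ Ef(t_1)\ \ge\ |\D|+\tfrac23|\R_2|+\tfrac15N_1\ \ge\ \Psi_1/5\ \ge\ h_1/5 .
\end{equation}
The cases in Lemma~\ref{lem:random} show how to decide whether two tuples are
locked, so $\Psi$ can be computed by enumeration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
The lower bound, which is implicit in~\cite{BDF}, follows by averaging the
bounds on $h_1$ and $h_2$.

For the upper bound, pass from a random $X\in K$ to an independent random
$X'\in K$, one coordinate at a time. Being locked is an equivalence relation,
so if $X$ and $X'$ are not locked, then some step joins two tuples that are not
locked. Call $(\{a,a'\},Y)$ a \emph{witness} for $K$ if $a\ne a'$ lie in one factor
$A_i$, the set $Y$ has one taxon from each other factor, and the tuples
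$Y\cup\{a\}$ and $Y\cup\{a'\}$ are not locked. In the union bound for the
contribution of $K$ to $N_1$, a witness has weight $2/|A_i|\le1$. A witness
determines its block, so $N_1$ is at most the total number of witnesses.

For a witness, $T_2$ displays $aa'|y$ for all $y\in Y$ (rooted case), or
$aa'|yy'$ for all distinct $y,y'\in Y$ (unrooted case). If $T_1$ displayed all
of these, then $a$ and $a'$ would be siblings in every $t_1|(Y\cup\{a,a'\})$, and
the tuples would be locked. So deleting some taxon of $Y$ leaves a member of
$\D\cup\R_2$. Each member arises from at most $2(n-3)$ witnesses. Hence
$h_1\le\Psi_1\le2n(|\D|+|\R_2|)$, and symmetrically for $h_2$.

Finally, let $T_1$ have a single internal node, and obtain $T_2$ from it by
grouping two taxa under a new node. Then $d^{(1)}=\binom{n-2}{k-2}$ and
$N_1=\binom{n-2}{k-1}$. Thus $\dH/d^{(1)}\ge(n-k)/(5(k-1))\ge(n-4)/15$.
\end{proof}

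\section{Approximating parametric triplet distance}\label{sec:trip}

\begin{theorem}\label{thm:triplet}
Given two rooted phylogenies on $n$ taxa, a randomized $O(n)$-time algorithm
estimates $d^{(p)}$, for all $p\in[0,1]$ simultaneously, with relative error at
most $n^{-1/400}$. It fails with probability $O(n^{-1/400})$.
\end{theorem}

The algorithm keeps a random subset of the taxa, small enough that we can
afford near-linear time on it (Section~\ref{sec:boxes}). This alone fails when
a few taxa account for most bad triplets. The main step is to find such taxa
beforehand, using constant amortized time per taxon (Section~\ref{sec:heavy}).
Section~\ref{sec:estimator} combines the two parts.

We assume that $n$ exceeds a suitable constant, and set
\[
\sigma=\lfloor n^{1/180}\rfloor,\qquad s=\sigma^6,\qquad\text{so that } s^{15}\le\sqrt n .
\]

\subsection{Grouping triplets into boxes}\label{sec:boxes}

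A \emph{box} is a product $A\times B\times C$ of disjoint sets of taxa. The next
lemma covers both rooted and unrooted trees, and is used again in
Section~\ref{sec:quart}.

\begin{lemma}\label{lem:boxes}
Let $M$ be a set of $O(1)$ taxa. In $O(n\log^5n)$ time, one can partition the
ordered triples of distinct taxa into $O(n\log^4n)$ boxes with the following
properties.
\begin{enumerate}[(i)]
\item Taxa of $M$ occur only as singleton factors. For $i=1,2$, the tree
$T_i|(M\cup\{a,b,c\})$ is the same for all $(a,b,c)$ in a box, up to renaming
corresponding coordinates.
\item Given positive weights on the taxa, weigh each triple by their product.
The weight of a box, a member of it, or a random member drawn in proportion to
weight can be found in $O(\log n)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
For rooted trees, attach a new leaf to the root, add it to $M$, and later discard
the boxes containing it. So assume that the trees are unrooted and, enlarging
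$M$ if needed, that $|M|\ge2$. We first treat a single tree $T$.

A \emph{chain} is a list of branches leaving a path at nodes $v_1,\dots,v_j$,
in order along the path and with repetitions allowed, that includes every branch
leaving the path strictly between $v_1$ and $v_j$. A consecutive sublist of a
chain is a chain. Divide the union $K$ of a chain into at most three
\emph{parts}, according to whether a branch leaves at $v_1$, at $v_j$, or in
between. If $Y$ is disjoint from $K$, then all taxa of a part have the same
position in $T|Y$. Indeed, $T[Y]$ enters none of the branches, and it contains
either none of the nodes strictly between $v_1$ and $v_j$, or all of them as
nodes of degree two.

We build a binary forest whose nodes are sets of taxa. It has $O(1)$ roots:
the singletons of $M$ and, for each position in $T|M$, the other taxa with that
position, if any. Each root of the second kind is the union of a chain. Split
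a chain recursively by tool~(iv), weighing branches by size. On reaching a single
branch with several taxa, follow the path from its top that always enters a
largest subtree. Continue with the chain formed by the subtrees leaving this
path and its final leaf. Each of these has at most half the taxa of the branch.
Thus $O(\log n)$ chains are met on the way to a taxon, and the depth bounds
telescope to $O(\log n)$. When the taxa are numbered from left to right in the
forest, every part is an interval.

Consider three distinct taxa. If some forest node contains two of them, let $K$
be the lowest such node. One taxon lies in each child $K_1,K_2$ of $K$. The third
lies in a node $K_3$ that is a sibling of $K$, a sibling of an ancestor of $K$, or
another root. Otherwise, the taxa lie in three roots $K_1,K_2,K_3$, listed from
left to right. Taking one part of each $K_i$, in all six orders, partitions the
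ordered triples into products of intervals. Changing one coordinate at a time
shows that (i) holds for $T$ on each product. Call the coordinates coming from
$K_1$ and $K_2$ \emph{anchored}. Each taxon lies in an anchored factor of
$O(\log^2n)$ products.

Do this for both trees, and let the boxes be the nonempty intersections of a
product for $T_1$ with a product for $T_2$. Two intersecting products each have
two anchored coordinates out of three. Hence some coordinate is anchored in
both, and some taxon lies in both of these factors. Running over all taxa
therefore lists $O(n\log^4n)$ pairs of products, including all that intersect.
Remove duplicates by sorting. View each taxon as the point given by its two
numbers. Every factor of an intersection is then a rectangle, so tool~(iii)
detects the empty intersections and gives (ii).
\end{proof}

\subsection{Finding the heavy taxa}\label{sec:heavy}

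\begin{lemma}\label{lem:heavy}
Given two rooted trees, one can find in $O(n)$ time a set $H$ of $O(\sqrt n)$
taxa such that, with probability $1-O(1/s)$, each taxon outside $H$ lies in at
most $16|\B|/s$ bad triplets.
\end{lemma}
\begin{proof}
We prove the bound $4|\D|/s$ for $\B=\D$. To deduce the other case, let $T_i'$
and $T_i''$ be the full refinements of $T_i$ that join the children of each node
successively from left to right, and from right to left. They disagree on every
triplet unresolved in $T_i$. So $\D\cup\R_1\cup\R_2$ is the union of the families
$\D$ of the pairs $(T_1,T_2')$, $(T_1,T_2'')$, $(T_1',T_2)$, and $(T_1'',T_2)$, and
we take the union of their four sets $H$.

Let $\Delta=|\D|$, and let $\Delta(x)$ count the members of $\D$ containing $x$.
Write each member as $(a,b,c)$, where $T_1$ displays $ab|c$ and $T_2$ displays
$ac|b$. Let $A$ be the smallest cluster of $T_1$ containing $a$ and $b$, and $B$
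the smallest cluster of $T_2$ containing $a$ and $c$. The \emph{cells} of $a$, $b$,
and $c$ are $A\cap B$, $A\setminus B$, and $B\setminus A$, respectively.

Replacing a taxon by another from its cell gives a member of $\D$ with the same
roles. Hence, for each of the three roles, at most $\Delta/s$ triplets contain
$x$ in that role with a cell of size at least $s$. Call the remaining members of
$\D$ that contain $x$ \emph{private} to $x$. We give each taxon $O(1)$ nonnegative
scores, whose sum $u(x)$ has two properties.
\begin{enumerate}[(P1)]
\item $E\sum_xu(x)=O(s^3\Delta)$.
\item For each $x$, with probability $1-O(s^{-2})$, at most $2s^9u(x)$ triplets
are private to $x$.
\end{enumerate}

A cluster is \emph{small} if it has fewer than $s^3$ taxa. Otherwise it has
\emph{level} $j\ge3$, where its size lies in $[s^j,s^{j+1})$. There are $O(1)$
levels. Let $A_j(x)$ and $B_j(x)$ be the smallest clusters of $T_1$ and $T_2$ that
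contain $x$ and have at least $s^j$ taxa. One traversal per level finds them for
all $x$. The clusters of one tree that contain $x$ are nested, so those of level
$j$ cover fewer than $s^{j+1}$ taxa. We use three kinds of scores.

\emph{Case 1: $x\in\{a,b\}$ and $A$ is small.}
The maximal small clusters $K$ of $T_1$ partition the taxa. Let $N(K)$ count the
members of $\D$ with $a,b\in K$. If $|K|=1$, put $\mu(K)=0$. Otherwise let
$\mu(K)$ be the largest of the following numbers:
\begin{itemize}
\item $1$ if a member of $\D$ is contained in $K$, and $0$ if not;
\item $|L\setminus K|$, for each branch $L$ of the lca of $K$ in $T_2$ that meets $K$.
\end{itemize}
Tools (i) and (ii) give all these values in $O(n)$ time. Any choice of
$a\in K\cap L$, $b\in K\setminus L$, and $c\in L\setminus K$ is a member of $\D$,
so $\mu(K)\le N(K)$. Conversely, if $(a,b,c)\in\D$ with $a,b\in K$ and
$c\notin K$, then $c$ lies in the branch $L$ containing $a$. Thus
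$N(K)\le(s^9+s^6)\mu(K)$. Give every $x\in K$ the score $\mu(K)$. These scores sum
to at most $s^3\Delta$, and at most $2s^9\mu(K)$ triplets of this case contain $x$.

\emph{Case 2: $x=a$, and $A$ and $B$ have levels $j$ and $l$.}
Write $A_j=A_j(x)$ and $B_l=B_l(x)$. Draw $b'\in A_j$ and $c'\in B_l$ uniformly.
The score is $|A_j||B_l|$ if $b'\notin B_l$ and $c'\notin A_j$, and zero otherwise.
A nonzero score implies $(x,b',c')\in\D$, so the expected score is at most
$\Delta(x)$.

If this case has a private triplet, then $|A_j\cap B_l|\le|A\cap B|<s$, and the
score is nonzero with probability at least $1-2s^{-2}$. The case has at most
$s^{j+l+2}$ triplets, which is then at most $s^2$ times the score.

\emph{Case 3: $x=b$ and $A$ has level $j$.}
For $y\ne x$, let $B^y$ be the largest cluster of $T_2$ containing $y$ but not $x$.
These clusters partition $S\setminus\{x\}$. Draw $y\in A_j=A_j(x)$ uniformly. The
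score is zero if $y=x$ or $B^y\subseteq A_j$. Otherwise it is $|A_j|\lambda$, where
\[
\lambda=\max\{1,|B^y|-|A_j|\}\le|B^y\setminus A_j| .
\]
The inclusion is tested in $O(1)$ time by precomputing the lca in $T_1$ of each
cluster of $T_2$. Every $c'\in B^y\setminus A_j$ gives $(y,x,c')\in\D$, so the
expected score is again at most $\Delta(x)$.

Suppose that this case has a private triplet $(a,x,c)$. Then $B\subseteq B^a$ and
$A_j\subseteq A$, so $|A_j\setminus B^a|<s$. As $|A_j|>2s$, the cluster $B^*=B^a$
is the same for all such triplets. Each has $c\in B^*\setminus A_j$, so they number
at most $s^{j+1}|B^*\setminus A_j|$. With probability at least $1-s^{-2}$, we draw
$y\in B^*$. In that event $B^y=B^*\not\subseteq A_j$, and
\[
|B^*\setminus A_j|=|B^*|-|A_j|+|A_j\setminus B^*|\le\lambda+s\le2s\lambda .
\]
The number of private triplets in this case is then at most $2s^2$ times the score.

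Compute these scores for all levels, and also with the trees exchanged, which
exchanges $b$ with $c$ and $A$ with $B$. Every private triplet falls under one of
the cases. Since $\sum_x\Delta(x)=3\Delta$, both (P1) and (P2) follow.

Let $H$ consist of the $\lceil\sqrt n\rceil$ taxa with largest $u(x)$, found by
linear-time selection. By Markov's inequality, $\sum_xu(x)\le s^4\Delta$ with
probability $1-O(1/s)$. Fewer than $s$ taxa have $\Delta(x)>4\Delta/s$, so with
probability $1-O(1/s)$ the bound in (P2) holds for all of them. If one of them
were outside $H$, it would satisfy
\[
\Delta(x)\le\frac{3\Delta}{s}+2s^9\cdot\frac{s^4\Delta}{\sqrt n}\le\frac{4\Delta}{s},
\]
a contradiction.
\end{proof}

\subsection{The estimator}\label{sec:estimator}

We estimate a weighted count, which will also serve for quartets.

\begin{lemma}\label{lem:estimate}
Let $T_1$ and $T_2$ be rooted. For $X\in\B$, let $\varphi(X,z)\in[0,1]$ be
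computable in $O(1)$ time, where $z$ is a random variable that can be sampled in
$O(1)$ time. In $O(n)$ time, one can estimate $\sum_{X\in\B}E_z\varphi(X,z)$ with
additive error at most $|\B|/\sigma$ and failure probability $O(1/\sigma)$.
\end{lemma}
\begin{proof}
Compute $H$, and assume that the conclusion of Lemma~\ref{lem:heavy} holds. Let
$Y$ contain $H$ and, independently with probability $1/\sigma$, each other taxon.
Give weight $1$ to the taxa of $H$ and weight $\sigma$ to the others. Let $w(X)$ be
the product of the weights in $X$. For $\psi\colon\B\to[0,1]$, the variable
\[
W_\psi=\sum_{X\in\B,\ X\subseteq Y}w(X)\psi(X)
\]
has mean $\sum_X\psi(X)$. The terms for $X$ and $X'$ are independent unless these
triplets share a taxon outside $H$, and their covariance is at most $\sigma^3$.
Hence
\[
\operatorname{Var}W_\psi\le\sigma^3\cdot|\B|\cdot3\cdot16|\B|/s=48|\B|^2/\sigma^3 .
\]

Apply Lemma~\ref{lem:boxes} to $T_1|Y$ and $T_2|Y$, and keep the boxes whose
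triplets are bad. Their total weight is $6W$, where $W=W_1$. If $W=0$, return
zero. Otherwise draw $\sigma^3$ independent bad triplets $X\subseteq Y$, each with
probability $w(X)/W$ and with a fresh $z$. Return $W$ times the average of
$\varphi(X,z)$.

Given $Y$, the output has mean $W_\psi$, for $\psi(X)=E_z\varphi(X,z)$, and variance
at most $W^2/\sigma^3$. Since $EW^2=O(|\B|^2)$, the output is unbiased with variance
$O(|\B|^2/\sigma^3)$. Chebyshev's inequality gives the error bound.

With probability $1-O(\sigma/n)$ we have $|Y\setminus H|\le2n/\sigma$, and we abort
otherwise. The running time is thus $O(n+|Y|\log^5n+\sigma^3\log n)=O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triplet}]
Apply Lemma~\ref{lem:estimate} with $\varphi=1$ to both choices of $\B$, and
use~\eqref{eq:dp}.
\end{proof}

\section{Approximating parametric quartet distance}\label{sec:quart}

\begin{theorem}\label{thm:quartet}
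Given two unrooted phylogenies on $n$ taxa, a randomized $O(n)$-time algorithm
estimates $d^{(p)}$, for all $p\in[0,1]$ simultaneously, with relative error at
most $n^{-1/400}$. It fails with probability $O(n^{-1/400})$.
\end{theorem}

\begin{theorem}\label{thm:det}
For $\eps\in(0,1)$, parametric quartet distance can be approximated within a
factor $1+\eps$, for all $p\in[0,1]$, deterministically in $O(\eps^{-2}n\log^5n)$
time. It can also be so approximated, with probability at least $2/3$, in
$O(n\log^5n+\eps^{-2}\log n)$ time.
\end{theorem}

\subsection{From quartets to triplets}

For a triplet $X$, we write $X+z\in\B$ to mean that $z\notin X$ and
$X\cup\{z\}\in\B$. For binary trees, the next lemma is the known fact that
distinct trees on five taxa differ on at least two quartets (see~\cite{CLR}).

\begin{lemma}\label{lem:exchange}
For every $Q\in\B$ and every taxon $z$, some triplet $X\subset Q$ has $X+z\in\B$.
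\end{lemma}
\begin{proof}
If $z\in Q$, take $X=Q\setminus\{z\}$. Assume now that $z\notin Q$.

If $Q\in\D$, choose in each tree an edge that separates the two pairs of $Q$.
The four taxa of $Q$ lie in the four different intersections of the sides of
these edges. One of them lies in the same intersection as $z$, and replacing it
by $z$ gives a member of $\D$.

Otherwise $\B=\D\cup\R_1\cup\R_2$ and, by symmetry, $T_1$ displays $ab|cd$ while
$T_2$ does not. We may assume that $z$ is on the side of $c$ and $d$ of an edge of
$T_1$ separating the pairs. Then $T_1$ displays $ab|cz$ and $ab|dz$. If $T_2$
displayed both, then, with $T_2$ rooted at $z$, neither $c$ nor $d$ would be below
the lca of $a$ and $b$. This would force $ab|cd$ in $T_2$. So one of these two
quartets is bad.
\end{proof}

A family $\C$ of triplets is a \emph{cover} if every bad quartet $Q$ contains
$m(Q)\ge1$ members of $\C$. Let $\varphi(X,z)=1/m(X\cup\{z\})$ if $X\in\C$ and
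$X+z\in\B$, and let $\varphi(X,z)=0$ otherwise. Then
\begin{equation}\label{eq:cover}
|\B|=\sum_{X\in\C}\sum_{z\in S}\varphi(X,z).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:quartet}]
Choose a taxon $r$ uniformly, and let $\C=\{X:X+r\in\B\}$. This is a cover by
Lemma~\ref{lem:exchange}, and $\varphi$ is computable in $O(1)$ time. Moreover,
$\C$ is the family of bad triplets of the trees obtained by deleting $r$ and
rooting at its neighbor. By~\eqref{eq:cover}, Lemma~\ref{lem:estimate} with $z$
uniform in $S$ estimates $|\B|/n$ with error $O(|\C|/\sigma)$.

Since $E|\C|=4|\B|/n$, we have $|\C|\le\sqrt\sigma\,|\B|/n$ with probability at
least $1-4/\sqrt\sigma$. The relative error and the failure probability are
therefore $O(\sigma^{-1/2})=O(n^{-1/360})$.
\end{proof}

\subsection{A deterministic algorithm}

We replace both random taxa, $r$ and $z$, by small weighted samples.

\begin{lemma}\label{lem:grid}
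For each integer $\ell\ge1$, one can find in $O(n\log n)$ time a set $Z$ of at most
$\ell^2$ taxa, with weights $w$ summing to $n$, that has the following property.
If $\psi(z)\in[0,1]$ depends only on the positions of $z$ in $T_1|Y$ and $T_2|Y$,
then
\[
\Big|\sum_{z\in S}\psi(z)-\sum_{z\in Z}w(z)\psi(z)\Big|\le32|Y|n/\ell .
\]
\end{lemma}
\begin{proof}
If $\ell\ge n$, take $Z=S$. Otherwise cut the depth-first order of the taxa in each
tree into $\ell$ intervals of size at most $2n/\ell$. For each pair of intervals, one
from each tree, that have a nonempty intersection, select a taxon of the
intersection and weigh it by the size of the intersection.

During a depth-first walk in $T_i$, the position in $T_i|Y$ changes only when the
walk crosses an edge of $T_i[Y]$ incident with a node of $T_i|Y$. There are fewer
than $4|Y|$ such edges, and each is crossed twice. So the position is nonconstant
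on at most $16|Y|$ intervals of the two orders together. Only intersections within
these intervals contribute to the error, each by at most its size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $(Z_0,w_0)$ be the sample for $\ell=768$, so $|Z_0|=O(1)$. Let $\C$ consist of the
triplets $X$ for which $\{z\in Z_0:X+z\in\B\}$ has weight at least $n/4$. By
Lemma~\ref{lem:exchange}, the sets belonging to the four triplets of a bad quartet
together exhaust $Z_0$. Hence $\C$ is a cover. By Lemma~\ref{lem:grid} with $Y=X$,
each $X\in\C$ lies in at least $n/8$ bad quartets. Therefore
\begin{equation}\label{eq:smallcover}
n|\C|\le32|\B| .
\end{equation}

The value $\varphi(X,z)$ is computable in $O(1)$ time from the restrictions of the
trees to $X\cup Z_0\cup\{z\}$. Take a second sample $(Z,w)$ with parameter $\ell$, and
return
\[
\sum_{z\in Z}w(z)\sum_{X\in\C}\varphi(X,z).
\]
Apply Lemma~\ref{lem:grid} to each $X\in\C$, with $Y=X\cup Z_0$. By~\eqref{eq:cover}
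and~\eqref{eq:smallcover}, the total error is $O(n|\C|/\ell)=O(|\B|/\ell)$, so
$\ell=O(1/\eps)$ suffices. For fixed $z$, the function $\varphi(\cdot,z)$ is constant
on the boxes of Lemma~\ref{lem:boxes} with $M=Z_0\cup\{z\}$. Each of the
$O(\eps^{-2})$ inner sums therefore takes $O(n\log^5n)$ time.

For the randomized bound, build the boxes once, with $M=Z_0$. They give $|\C|$ and
uniform samples from $\C$ in $O(\log n)$ time each. If $\C$ is empty, so is $\B$.
Otherwise, for uniform $X\in\C$ and $z\in S$, the variable $\varphi(X,z)\in[0,1]$ has
mean $|\B|/(n|\C|)\ge1/32$. Hence $O(\eps^{-2})$ samples suffice.
\end{proof}

\section{Computing Hausdorff distance}\label{sec:haus}

Both results of this section hold for rooted and for unrooted trees.

\begin{theorem}\label{thm:hausalg}
A randomized $O(n)$-time algorithm returns, with probability at least $2/3$, a value
between $\dH$ and $11\dH$.
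\end{theorem}
\begin{proof}
For a large constant $R$, draw $R$ uniform refinements $t_1\in\F(T_1)$, each in $O(n)$
time by random insertions. For each of them, draw $R$ trees $t_2$ by
Lemma~\ref{lem:project}.

Since $f\le h_1$, inequality~\eqref{eq:Ef} gives $f(t_1)\ge0.19h_1$ with probability at
least $0.01$. We always have $d(t_1,t_2)\ge f(t_1)$. Also $E\,d(t_1,t_2)\le2f(t_1)$, so
$d(t_1,t_2)\le2.02f(t_1)$ with probability at least $1/101$. For $R$ large enough, the
maximum over the sampled $t_1$ of the minimum over their sampled $t_2$ thus lies in
$[0.19h_1,\,2.02h_1]$ with probability at least $0.9$.

Estimate the $R^2$ distances by Theorem~\ref{thm:triplet} or~\ref{thm:quartet}, treat
$h_2$ likewise, and rescale the larger result. The claim follows because
$2.02/0.19<11$.
\end{proof}

\begin{theorem}\label{thm:hard}
Deciding whether $\dH(T_1,T_2)$ exceeds a given integer is $\Sigma_2^p$-complete.
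\end{theorem}

Membership in $\Sigma_2^p$ is immediate from the definition. For hardness, we start
from a 3-CNF formula with distinguished variables $x_1,\dots,x_m$. It is
$\Sigma_2^p$-complete to decide whether some assignment to these variables has no
satisfying extension~\cite{Stockmeyer}. We turn this question into a game on rooted
trees, and then into a Hausdorff distance.

Let $G$ be the usual vertex cover instance for the formula~\cite{GJ}. It has an edge
between the two literals of each variable and a triangle for each clause, whose
corners are joined to the literals of the clause. Let $\kappa$ be the number of
variables plus twice the number of clauses. The sets of literals occurring in vertex
covers of size at most $\kappa$ are exactly the satisfying assignments.

Let $\Lambda$ be a set of labels containing $o$ and two labels $v^+,v^-$ for each
vertex $v$. Pad it so that $q=|\Lambda|-1$ is prime. For a rooted binary tree $y$ on
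$\Lambda$, write $a\prec b$ if $y$ displays $oa|b$, that is, if $a$ joins the path from
$o$ to the root strictly below $b$. Adapting Karp's reduction to feedback arc
set~\cite{Karp}, define
\[
\operatorname{cost}(y)=|\{v:v^+\prec v^-\}|
+(\kappa+1)\,|\{(u,v):uv\in E(G),\ u^+\not\prec v^-\}| .
\]
Let $v_i$ be the vertex of the literal $x_i$, and let $X_i=\{o,v_i^+,v_i^-\}$. Put
$\omega=3(\kappa+1)$. For resolutions $\tau=(\tau_1,\dots,\tau_m)$ of $X_1,\dots,X_m$, set
\[
\operatorname{val}(\tau,y)=\operatorname{cost}(y)+\frac{\omega^3}{3}\,|\{i:y|X_i\ne\tau_i\}|,
\qquad V=\max_\tau\min_y\operatorname{val}(\tau,y).
\]

\begin{lemma}\label{lem:game}
We have $V>\kappa$ if and only if some assignment to $x_1,\dots,x_m$ has no satisfying
extension.
\end{lemma}
\begin{proof}
Let $\tau$ assign true to $x_i$ exactly when $\tau_i=ov_i^+|v_i^-$. Suppose that
$\operatorname{val}(\tau,y)\le\kappa$. Then $y|X_i=\tau_i$ for all $i$, and
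$u^+\prec v^-$ for all adjacent $u,v$. The set $C=\{v:v^+\prec v^-\}$ has size at most
$\kappa$. It is a vertex cover, since an uncovered edge $uv$ would give the cycle
$u^-\preceq u^+\prec v^-\preceq v^+\prec u^-$. So the assignment extends.

Conversely, take a vertex cover $C$ of size $\kappa$ that extends the assignment. Build
$y$ along the path from $o$ to the root. First attach $v^+$ for all $v\in C$. Next, for
each $v\notin C$, attach $v^-$ and then $v^+$, or attach them together as siblings;
when $v=v_i$, use the option that agrees with $\tau_i$. Then attach $v^-$ for all
$v\in C$, and finally the padding labels. This gives
$\operatorname{val}(\tau,y)=\kappa$.
\end{proof}

\begin{lemma}\label{lem:list}
In polynomial time, one can construct rooted trees $G_1,\dots,G_r$ on $\Lambda$ and
numbers $\omega_j\in\{1,\omega\}$ with the following properties. For $i\le m$, the only
unresolved triplet of $G_i$ is $X_i$, and the other trees are binary. If $G_j^\tau$
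denotes $G_j$ refined according to $\tau$, then
\[
\sum_j\omega_j^3\,d(G_j^\tau,y)=\mathrm{const}+3\operatorname{val}(\tau,y),
\]
where the constant depends on neither $\tau$ nor $y$.
\end{lemma}
\begin{proof}
For a tree $\rho$ on a triplet $X\subset\Lambda$, let $\Gamma_\rho$ join $\rho$ and a fixed
binary tree on $\Lambda\setminus X$ at a new root. For resolved $\rho$, we have
$d(\Gamma_\rho,y)=e_X(y)+[\,y|X\ne\rho\,]$, where $e_X$ does not depend on $\rho$ and the
brackets denote an indicator.

The group $\mathrm{PGL}_2(q)$ has $q^3-q$ elements and acts $3$-transitively on
$\Lambda$, viewed as the projective line. The images of $\Gamma_\rho$ under its elements
therefore display the three resolutions of each triplet equally often, and their total
distance to $y$ is constant. Let $O_\rho$ list the images under the non-identity
elements. Its total distance to $y$ is $\mathrm{const}-e_X(y)+[\,y|X=\rho\,]$. With
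$\rho'$ ranging over the three resolutions of $X$, we obtain two gadgets.
\begin{enumerate}[(a)]
\item Three copies of $O_\rho$, together with the three trees $\Gamma_{\rho'}$, have total
distance $\mathrm{const}+3[\,y|X=\rho\,]$.
\item The three lists $O_{\rho'}$ together have total distance $\mathrm{const}-3e_X(y)$.
\end{enumerate}
The function $\operatorname{cost}$ is a sum of polynomially many indicators
$[\,y|X=\rho\,]$, so copies of (a) realize $\mathrm{const}+3\operatorname{cost}(y)$. For
$i\le m$, let $G_i=\Gamma_\rho$ with $\rho$ the unresolved tree on $X_i$, let
$\omega_i=\omega$, and add $\omega^3/3$ copies of (b) for $X_i$. Together these contribute
$\mathrm{const}+\omega^3[\,y|X_i\ne\tau_i\,]$. All trees in the gadgets have $\omega_j=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The taxa are the triples $(a,j,l)$ with $a\in\Lambda$, $1\le j\le r$, and
$1\le l\le\omega_j$. We call $a$ the label and $j$ the index of such a taxon. To form
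$T_1$, take a binary tree $J$ on the indices, replace its leaf $j$ by $G_j$, and replace
each leaf $a$ of $G_j$ by a binary tree on the taxa $(a,j,l)$. To form $T_2$, give the
root one child for each label, carrying a binary tree on the taxa with that label. The
full refinements $t_1$ of $T_1$ correspond to the choices of $\tau$, and the full
refinements $t_2$ of $T_2$ to the choices of $y$. There are three kinds of triplets.
\begin{enumerate}
\item Triplets with a repeated label are resolved in both $T_1$ and $T_2$, so they
contribute a constant to $d(t_1,t_2)$.
\item For triplets with distinct labels and at least two indices, the topology in $t_1$
depends only on $J$ and the indices. The topology in $t_2$ depends only on the labels.
Cyclically shifting the labels among the three pairs $(j,l)$ shows that $t_1$ and $t_2$
disagree on exactly two thirds of these triplets.
\item Triplets with distinct labels and a single index $j$ contribute
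$\omega_j^3\,d(G_j^\tau,y)$.
\end{enumerate}
By Lemma~\ref{lem:list}, $h_1=c_0+3V$, where $c_0$ can be computed by evaluating any one
pair $(\tau,y)$.

Next we make $h_1$ the larger term of $\dH$. Let $n$ be the current number of taxa. Let
$P_1$ have a root with three children, each carrying a binary tree on $n$ new taxa, and
let $P_2$ be a full refinement of $P_1$. Join $T_i$ and $P_i$ at a new root. This adds
$n^3$ to $h_1$ and leaves $h_2\le\binom n3$ unchanged. Now $\dH=c_0+n^3+3V$, and
Lemma~\ref{lem:game} proves the rooted case.

For the unrooted case, take any two rooted trees on $n$ taxa. Join the root of each by
an edge to the root of a fixed binary tree on $N>\binom n4$ new taxa, and forget the
roots. Full refinements correspond bijectively to those of the rooted trees. Quartets
with at least two new taxa always agree. Those with one new taxon contribute $N$ times
the triplet distance, and the rest contribute less than $N$. Hence the Hausdorff triplet
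distance is the integer part of the Hausdorff quartet distance divided by $N$.
\end{proof}

\section{Discussion}

Parametric triplet and quartet distances can be approximated arbitrarily well in linear
time over the whole range of $p$. Our bounds are asymptotic, and the constants in
Sections~\ref{sec:trip} and~\ref{sec:quart} are too large for the algorithms to be
practical as stated. Two questions remain open. The first is whether linear time can be
reached deterministically. The second is whether Hausdorff distance has a polynomial-time
approximation scheme. Our hardness proof produces only a polynomially small relative gap,
so it does not exclude one.

\end{document}
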